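\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\hX}{\widehat X}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}\ }
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Uniform convergence of Weierstrass measures]{Uniform convergence of Weierstrass measures\\ with the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

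\begin{abstract}
We prove that on any coordinate disk of a complex projective curve, the Weierstrass measure of a line bundle with $n$ independent sections differs from the normalized Bergman measure by at most $C/n$. The constant $C$ is absolute: it depends neither on the curve, nor on its genus, nor on the line bundle. Arbitrary singularities are allowed, and the bound is optimal for every $n$ and every genus. As a consequence, we find all limits of Weierstrass measures at every point of the Deligne--Mumford boundary, with no relation required between the growth of the degree and the speed of degeneration.
\end{abstract}

\maketitle

\sect{1. Introduction}

\para{1.1} Let $X$ be a compact Riemann surface of genus $g\ge2$. Olsen \cite{Ol} showed that the Weierstrass points of the powers of an ample line bundle are dense in $X$. Mumford \cite{M} and Neeman \cite{N} proved that they become equidistributed for $\frac1g\mu^B_X$. Here $\mu_X^B=\sqrt{-1}\sum_j\omega_j\wedge\overline{\omega_j}$ is the Bergman measure, formed with an orthonormal basis of holomorphic one-forms.

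Ng and Yeung \cite{NY} studied the same question on a stable curve which is irreducible or of compact type. Their limit is $1/g$ times the sum of the Bergman measure of the normalization and a unit mass at each non-separating node. The curve degenerates first, the degree grows afterwards, and no rate is given. The non-Archimedean analogue of the Mumford--Neeman theorem is due to Amini \cite{Am}. It governs the same iterated limit on the dual graph of a one-parameter degeneration. On a metric graph, Richman \cite{R} proved equidistribution of tropical Weierstrass points with an error inversely proportional to the degree.

The purpose of this paper is to prove a single inequality, valid for all curves and all line bundles, which controls these limits in any order and with the best possible rate.

\para{1.2} Let $X$ be an integral complex projective curve of arithmetic genus $g\ge2$, with normalization $\tau:\hX\to X$. Put $\kappa_p=\dim(\tau_*\cO_{\hX}/\cO_X)_p$, so that $\kappa_p=1$ at a node, and define the probability measure
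$$\mu_X=\frac1g\Big(\tau_*\mu^B_{\hX}+\sum_{p}\kappa_p\delta_p\Big).$$
Denote by $\mu^W_L$ the probability measure of the Weierstrass divisor of a line bundle $L$; see {\bf 2.1}. A \emph{coordinate disk} is any open subset of the regular part of $X$ together with a biholomorphism $z$ onto the unit disk. We write $\Delta_r=\{|z|<r\}$.

\begin{theo}\label{local}
There are absolute constants $C,c_0>0$ with the following properties. Let $X$ be as above, let $L$ be any line bundle on $X$ with $n=h^0(X,L)\ge2$, and fix any coordinate disk.

\noindent(a) If $f$ is $1$-Lipschitz in the coordinate $z$ and vanishes outside $\Delta_{1/2}$, then
$$\Big|\int f\,d\mu^W_L-\int f\,d\mu_X\Big|\le\frac Cn.$$
(b) If $\Omega\subset\Delta_{1/2}$ is a Jordan domain whose boundary has length $\ell$, then
$$|\mu^W_L(\Omega)-\mu_X(\Omega)|\le\frac Cn\Big(\ell+\min\Big\{1,\frac gn\Big\}\Big).$$
(c) For every $g\ge2$ and every $n\ge2$ there are a smooth $X$, a line bundle $L$, a coordinate disk and a function $f$ for which the left side in (a) is at least $c_0/n$.
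\end{theo}

The order $1/n$ in (a) is also exact on each fixed smooth curve; see {\bf 6.5}.

\para{1.3} The global form of the estimate also covers neighborhoods of the singular points. For probability measures on $\bP^N$, let $d_W(\mu,\mu')$ be the supremum of $\int f\,d(\mu-\mu')$ over the functions $f$ that are $1$-Lipschitz for the Fubini--Study metric.

\begin{theo}\label{global}
Let $X$, $L$ and $n$ be as in Theorem \ref{local}, and let $\phi:X\to\bP^N$ be a morphism with $D=\deg\phi^*\cO(1)>0$. Then, with an absolute constant $C$,
$$d_W(\phi_*\mu^W_L,\phi_*\mu_X)\le\frac{C\sqrt{D(D+g)}}{n}.$$
\end{theo}

In particular $\mu^W_{mL}\to\mu_X$ with error $O(1/m)$ for every ample $L$ on every integral curve. For nodal curves this is the formula of \cite{NY}, now with a rate. For tricanonical embeddings the bound is $Cg/n$ on the whole moduli space $\mathcal M_g$. Since the constant is absolute, we may also take $L=K_X$ and let the genus grow.

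\begin{coro}\label{classical}
Let $X_i$ be smooth projective curves of degree $D_i$ and genus $g_i$, with $D_i/g_i\to0$. Then the classical Weierstrass points satisfy $d_W(\mu^W_{K_{X_i}},\mu_{X_i})\to0$. For smooth plane curves of degree $D$ the distance is $O(D^{-1/2})$.
\end{coro}

\para{1.4} Let now $X_o$ be an arbitrary stable curve of genus $g\ge2$, with dual graph $\Gamma$ and Kuranishi family $\cX\to(S,o)$. Near the node $p_e$ attached to an edge $e$, the family is given by $z_ez_e'=t_e$. For a smooth fiber $X_s$ put $\ell_e(s)=\log(1/|t_e(s)|)$. With $T$ running over the spanning trees of $\Gamma$, define
$$a_e(\ell)=\frac{\sum_{T\not\ni e}\prod_{e'\notin T}\ell_{e'}}{\sum_{T}\prod_{e'\notin T}\ell_{e'}},\qquad
\mu_a=\frac1g\Big(\tau_*\mu^B_{\hX_o}+\sum_ea_e\delta_{p_e}\Big).$$
Let $P_\Gamma$ be the convex hull of the indicator vectors of the complements of the spanning trees.

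\begin{theo}\label{stable}
Let $s_i\to o$ with $X_{s_i}$ smooth, and let $L_i$ be any line bundles on $X_{s_i}$ with $\deg L_i\to\infty$. Put $a^i=a(\ell(s_i))$.

\noindent(a) $\mu^W_{L_i}-\mu_{a^i}\to0$ weakly on $\cX$.

\noindent(b) For every edge $e$ and $0<\alpha<\beta<1$,
$$\mu^W_{L_i}\big(\{|t_e|^\beta<|z_e|<|t_e|^\alpha\}\big)-\frac{(\beta-\alpha)a^i_e}{g}\to0.$$
(c) The weak limits of such sequences $\mu^W_{L_i}$ are exactly the measures $\mu_a$ with $a\in P_\Gamma$. There is only one limit if and only if every edge of $\Gamma$ is a loop or a bridge.
\end{theo}

The bundles $L_i$ need not be powers of one bundle, and they need not have a limit on $X_o$. Thus the difficulty of extending line bundles, which led to the restriction on $X_o$ in \cite{NY}, does not arise. On a reducible curve the Wronskian may vanish along a component, and we understand Weierstrass measures there as limits from smooth fibers. The iterated limit is treated in {\bf 6.4}. Part (b) says that Zhang's measure on the edges, which appears in \cite{Am}, also describes the joint limit.

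The coefficients $a_e$ come from the limit of the Bergman measure, which is known by work of de Jong \cite{dJ}, Shivaprasad \cite{Sh} and, in full generality, Amini and Nicolussi \cite{AN}. What is new in Theorem \ref{stable} is the passage to Weierstrass points.

\para{1.5} We outline the proof. The difference between the Weierstrass divisor and the corresponding multiple of $\mu_X$ has a potential $U$. We show that $|\nabla U|$ has mean $O(ng)$ on every disk of radius comparable to $\min\{1,g/n\}$. There are three steps. First, H\"ormander's estimate produces all but $3g$ of the sections as small perturbations of monomials. Such bases are familiar from the work of Segal and Wilson \cite{SW}. Second, eliminating these sections reduces the Wronskian, at the scale $g/n$, to a Wronskian of at most $3g$ functions of controlled growth. Third, we bound the growth of such a Wronskian with no logarithmic loss. This step uses the formula of Karp and Purbhoo \cite{KP} for Pl\"ucker coordinates. Estimates for spaces of polynomials were drawn from that formula earlier by Eremenko and Zhang \cite{EZ}, in value distribution theory.

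We do not use the theorems of \cite{N} or \cite{NY}. We have not computed the constants, and we do not claim that the dependence on $D$ and $g$ in Theorem \ref{global} is optimal.

\sect{2. Preliminaries}

\para{2.1} The letter $C$ denotes absolute constants, except in Section 3. We normalize $dd^c\log|z|=\delta_0$, write $dA$ for area, and put $M_r(f)=\max_{|z|\le r}|f|$.

Let $X$, $L$, $n$ be as in Theorem \ref{local}. Let $\gamma=g-\sum\kappa_p$ be the genus of $\hX$, and write $\mu^B=\mu^B_{\hX}$ and $K=K_{\hX}$. Put $d=\deg L$ and $c=d-n+1$. We have $0\le c\le g$, by Riemann--Roch and because $h^0(\tau^*L)\le d+1$.

Regard $V=H^0(X,L)$ as a subspace of $H^0(\hX,\tau^*L)$. The Wronskian of a basis of $V$ is a nonzero section $\Wr(V)$ of $\tau^*L^n\otimes K^{n(n-1)/2}$. Let $W_V$ be its divisor, and set
$$W_L=\tau_*W_V+n(n-1)\sum_p\kappa_p\,p,\qquad \mu^W_L=\frac{W_L}{\deg W_L}.$$
For a Gorenstein curve this is the Weierstrass divisor of Lax and Widland \cite{LW}, which is the one used in \cite{NY}. In all cases
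$$\deg W_L=n(n-1)g+nc\in[gn^2/2,\,gn^2].$$
The conductor of $X$ is $\tau_*\cO(-Z)$ for an effective divisor $Z$ with support $\tau^{-1}(X_{\rm sing})$, and $\deg Z\le2(g-\gamma)$ by \cite[IV.11]{Se}. Every section of $\tau^*L$ vanishing on $Z$ belongs to $V$.

Choose a probability measure $\widehat\mu$ on $\hX$ with $\tau_*\widehat\mu=\mu_X$, and let $U$ solve
$$dd^cU=W_V-n(n-1)\mu^B-nc\,\widehat\mu.$$
The right side has mass zero, and its direct image is $W_L-(\deg W_L)\mu_X$. Hence, whenever $f\circ\tau$ is Lipschitz,
\begin{equation}\label{parts}
\Big|\int f\,d(\mu^W_L-\mu_X)\Big|\le\frac1{\pi gn^2}\int_{\hX}|\nabla (f\circ\tau)|\,|\nabla U|\,dA.
\end{equation}
The last integral does not depend on the conformal metric used to compute it.

\para{2.2} Fix a coordinate disk. The Bergman density at a point is the supremum of the densities of $\sqrt{-1}\,\omega\wedge\overline\omega$ over the holomorphic forms of norm one. The mean value inequality therefore gives
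\begin{equation}\label{density}
\mu^B\le C\,dA\quad\text{on }\Delta_{3/4}.
\end{equation}
The next lemma, proved by Stampacchia's truncation method, makes our estimates independent of the geometry outside the disk.

\begin{lemm}\label{flux}
Let $u\in L^1(\hX)$, and suppose that $\sigma=dd^cu$ is a measure of total variation at most $M$.

\noindent(a) There is a constant $a$ with $\int_{\Delta_1}|u-a|\,dA\le CM$.

\noindent(b) The harmonic function $u-\int_{\Delta_{3/4}}\log|\cdot-y|\,d\sigma(y)$ has gradient at most $CM$ on $\Delta_{2/3}$. In particular, if also $|\sigma|\le M\,dA$ on $\Delta_{3/4}$, then $|\nabla u|\le CM$ on $\Delta_{2/3}$.
\end{lemm}

\begin{proof}
By heat kernel smoothing and Fatou's lemma, it suffices to prove (a) for smooth $u$. Let $a$ be a median of $u$ on $\Delta_1$, and put $v=\min\{(u-a)_+,t\}$ for $t>0$. Then
$$\int_{\hX}|\nabla v|^2dA=-2\pi\int v\,d\sigma\le2\pi Mt.$$
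Since $v$ vanishes on half of $\Delta_1$, the Sobolev--Poincar\'e inequality on the disk gives $\|v\|^2_{L^4(\Delta_1)}\le CMt$. So $\{u>a+t\}\cap\Delta_1$ has area at most $CM^2/t^2$. Integrating in $t$, and arguing likewise for $-u$, proves (a). The function in (b) is then within $CM$ of $a$ in $L^1(\Delta_{3/4})$, and interior estimates for harmonic functions apply.
\end{proof}

\para{2.3} Choose a smooth positive probability form $\nu$ on $\hX$ which equals $dA/\pi$ on $\Delta_{3/4}$. Let $G$ be a symmetric Green function, with $dd^c_yG(x,y)=\delta_x-\nu$. In a local coordinate write $G(x,y)=\log|x-y|+H(x,y)$.

In our disk, $H(x,y)+\frac12|x|^2+\frac12|y|^2$ is harmonic in each variable on $\Delta_{3/4}^2$. By Lemma \ref{flux}(b) and symmetry, its first derivatives are bounded by $C$ on $\Delta_{2/3}^2$. Consequently
\begin{equation}\label{green}
|\nabla H|+|\nabla^2H|\le C\quad\text{on }\Delta_{1/2}^2.
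\end{equation}
Lemma \ref{flux}(b) also gives $|\nabla G(p,\cdot)|\le C$ on $\Delta_{1/2}$ for $p$ outside the coordinate disk.

We metrize $\cO(p)$ by giving its canonical section $1_p$ the norm $e^{G(p,\cdot)}$. The curvature form is $\nu$. We metrize $K$ by $\|dz\|=e^{-H(z,z)}$. Its curvature form is
\begin{equation}\label{curv}
2\mu^B-2\nu .
\end{equation}
Indeed, with $\nu_0=\mu^B/\gamma$ in place of $\nu$ this is Arakelov's theorem \cite{Ar}. For $\gamma=0$ it is a direct computation with the Fubini--Study form $\nu_0$. Passing to $\nu=\nu_0+dd^c\varphi$ replaces $G$ by $G-\varphi(x)-\varphi(y)$, and the formula persists.

\para{2.4} We also record a standard consequence of subharmonicity.

\begin{lemm}\label{jensen}
If $w\not\equiv0$ is holomorphic near $\overline\Delta_{4r}$ and $M_{4r}(w)\le e^MM_r(w)$, then $w$ has at most $CM$ zeros in $\Delta_r$, and $\int_{\Delta_r}|\nabla\log|w||\,dA\le CMr$.
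\end{lemm}

\begin{proof}
Take $r=1$. The subharmonic function $u=\log(|w|/M_4(w))\le0$ is at least $-M$ at some point of $\overline\Delta_1$. The mean value inequality on the disk of radius $3$ about that point gives $\int_{\Delta_2}|u|\,dA\le CM$. Pairing with a cutoff function shows that there are at most $CM$ zeros $\xi$ in $\Delta_{3/2}$. Then $u-\sum\log|z-\xi|$ is harmonic on $\Delta_{3/2}$ with $L^1$ norm at most $CM$, and the gradient bound follows.
\end{proof}

\sect{3. Bergman measure on a family of stable curves}

\para{3.1} The following statement is contained in the results of \cite{AN}; see also \cite{dJ,Sh}. We include a short proof of the form we need. The notation is that of {\bf 1.4}, and constants in this section may depend on the family.

\begin{prop}\label{bergman}
As $s\to o$ through smooth fibers, $\mu_{X_s}-\mu_{a(\ell(s))}\to0$ weakly. For $0<\alpha<\beta<1$, the Bergman mass of $\{|t_e|^\beta<|z_e|<|t_e|^\alpha\}$ is $(\beta-\alpha)a_e(\ell(s))+o(1)$.
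\end{prop}

\begin{proof}
Fix a continuous norm $|\cdot|_0$ on the vector bundle over $S$ with fibers $H^0(X_s,\omega_{X_s})$. Near $p_e$, an element $\omega$ of a fiber has the form
$$\big(\res_e\omega+h_1(z_e)+h_2(z_e')\big)\frac{dz_e}{z_e},\qquad |h_j(y)|\le C|\omega|_0|y|.$$
On each annulus about the neck the three terms are orthogonal. The first has squared norm $4\pi|\res_e\omega|^2$ per unit of $\log|z_e|$. The other two have squared norm $O(\epsilon^2|\omega|_0^2)$ on $\{|t_e|/\epsilon<|z_e|<\epsilon\}$.

By Stokes' theorem, the vector $\res\omega=(\res_e\omega)_e$ lies in $H_1(\Gamma,\bC)$. At $s=o$ the map $\res$ is onto, with kernel $H^0(\hX_o,K_{\hX_o})$. Near $o$ it is therefore a split surjection of vector bundles. Choose a frame $(\omega_j)$ of the kernel which is orthonormal at $o$. Use a fixed splitting to lift a basis of $H_1(\Gamma,\bC)$, orthonormal for the form $4\pi\sum_e\ell_e(s)|y_e|^2$, to forms $\eta_j$. Since every $\ell_e\to\infty$, we have $|\eta_j|_0\to0$.

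By the first paragraph, the Gram matrix of all the $\omega_j$ and $\eta_j$ tends to the identity. Hence
$$\mu^B_{X_s}=(1+o(1))\sqrt{-1}\Big(\sum\omega_j\wedge\overline{\omega_j}+\sum\eta_j\wedge\overline{\eta_j}\Big).$$
The first sum tends to $\tau_*\mu^B_{\hX_o}$. Up to an error of mass $o(1)$, the second lies on the necks, is uniform in $\log|z_e|$, and gives the neck $e$ the mass $4\pi\ell_e\sum_j|\res_e\eta_j|^2$. This number is the diagonal entry at $e$ of the orthogonal projection onto $H_1(\Gamma,\bC)$. By Kirchhoff's formula it equals $a_e(\ell)$.
\end{proof}

\sect{4. Growth of Wronskians}

\para{4.1} Write $f^{[i]}=f^{(i)}/i!$. Let $E$ be a space of polynomials with basis $f_1,\dots,f_k$. For a set $I=\{i_1<\dots<i_k\}$ of non-negative integers put
$$c_I(x)=\det\big(f_u^{[i_v]}(x)\big)_{u,v},\qquad \|I\|=\sum_vi_v-\binom k2.$$
For $I_0=\{0,\dots,k-1\}$, the polynomial $c_{I_0}$ is the Wronskian, up to a constant. Let $\xi_1,\dots,\xi_m$ be its roots, listed with multiplicity.

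\begin{lemm}\label{kp}
If $x$ is not a root and $R=\sum_j|x-\xi_j|^{-1}$, then $|c_I(x)/c_{I_0}(x)|\le R^{\|I\|}/\|I\|!$.
\end{lemm}

\begin{proof}
Take $x=0$. Let $\lambda$ be the partition with parts $i_v-v+1$, so that $|\lambda|=\|I\|$. Let $\chi^\lambda$ be the corresponding irreducible character, of dimension $f^\lambda$. Karp and Purbhoo \cite[Theorem 1.3(v)]{KP} prove the following. Up to a common factor, the Pl\"ucker coordinates $p_\lambda=\det(f_u^{(i_v)}(0))$ of $E$ are the eigenvalues, on a common eigenvector in an irreducible representation of $\mathfrak S_m$, of the elements
$$\sum_{\substack{Y\subset\{1,\dots,m\}\\ |Y|=|\lambda|}}\ \Big(\prod_{j\notin Y}(-\xi_j)\Big)\sum_{\sigma\in\mathfrak S_Y}\chi^\lambda(\sigma)\sigma .$$
For an invariant inner product, the inner sum is $|\lambda|!/f^\lambda$ times an orthogonal projection. For the empty partition the element is the scalar $\prod(-\xi_j)$. Therefore
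$$\Big|\frac{p_\lambda}{p_\emptyset}\Big|\le\frac{|\lambda|!}{f^\lambda}\sum_{|Y|=|\lambda|}\prod_{j\in Y}|\xi_j|^{-1}\le\frac{R^{|\lambda|}}{f^\lambda}.$$
Now use $p_\lambda=c_I\prod_v i_v!$, the formula $f^\lambda=|\lambda|!\prod_{u<v}(i_v-i_u)/\prod_vi_v!$, and the inequality $\prod_{u<v}(i_v-i_u)\ge\prod_{i<k}i!$.
\end{proof}

\para{4.2} We pass to holomorphic functions. Instead of approximating once, we use a different polynomial approximation for each singular value of the jet map.

\begin{prop}\label{wronski}
Let $E$ be a $k$-dimensional space of functions holomorphic near $\overline\Delta_8$, and let $B\ge k$ be an integer. Suppose that $M_8(f)\le e^BM_1(f)$ for all $f\in E$. Then the Wronskian $w$ of $E$ satisfies $M_4(w)\le e^{CkB}M_1(w)$.
\end{prop}

\begin{proof}
For $f=\sum f_az^a$ put $\|f\|^2=\sum|f_a|^264^a$. Then $M_1(f)\ge e^{-B}\|f\|$ on $E$. For $l\ge1$, let $P_l$ be the truncation to degrees $a<10lB$. By the Cauchy--Schwarz inequality,
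$$M_6(f),\ M_6(P_lf)\le2\|f\|,\qquad M_6(f-P_lf)\le2(3/4)^{10lB}\|f\|.$$
Define
$$J_xf=(f^{[i]}(x))_{0\le i<k},\qquad J'_xf=(f^{[i]}(x))_{k\le i<10B},$$
and measure these vectors in the Euclidean norm. Let $s_1(x)\le\dots\le s_k(x)$ be the singular values of $J_x$ on $E$. We normalize $w$ so that $|w|=\prod_js_j$. For $|x|\le4$, Cauchy's inequalities give $|f^{[i]}(x)|\le2^{1-i}\|f\|$. Hence $M_4(w)\le3^k$, and it remains to find $x\in\Delta_1$ with $|w(x)|\ge e^{-CkB}$.

Let $|x|\le1$ and $f\in E$. Cauchy's inequalities on the disk of radius $5$ about $x$ give
\begin{equation}\label{trunc}
|J_x(f-P_lf)|\le3(3/4)^{10lB}\|f\|\le e^{-lB}\|f\|.
\end{equation}
They also give $|(P_lf)^{[i]}(x)|\le2\cdot5^{-i}\|f\|$. Expanding $P_lf$ about $x$, we obtain
$$\big(e^{-B}-2(3/4)^{10B}\big)\|f\|\le M_1(P_lf)\le2^{10B}\big(|J_xP_lf|+|J'_xP_lf|\big)+\tfrac{10}3(2/5)^{10B}\|f\|.$$
Since $2(3/4)^{10B}+\frac{10}3(2/5)^{10B}\le\frac12e^{-B}$, it follows that
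\begin{equation}\label{jets}
|J_xP_lf|+|J'_xP_lf|\ge e^{-9B}\|f\|.
\end{equation}
In particular $P_lE$ has dimension $k$.

The Wronskian of $P_lE$ has degree at most $10klB$. Let $R_l(x)$ be the sum of $|x-\xi|^{-1}$ over its roots $\xi$. The mean of $|x-\xi|^{-1}$ over $\Delta_1$ is at most $2$, so the mean of $\sum_ll^{-3}R_l$ is less than $40kB$. Fix $x\in\Delta_1$ such that
$$R_l(x)\le40kBl^3\quad\text{for all }l\ge1.$$
Then $J_x$ is invertible on each $P_lE$.

Suppose that $s_j(x)\le e^{-lB}$ for an integer $l\ge11$. There is a $j$-dimensional subspace of $E$ on which $|J_xf|\le e^{-lB}\|f\|$. By \eqref{trunc} and \eqref{jets}, its elements satisfy
$$|J_xP_lf|\le2e^{-lB}\|f\|,\qquad |J'_xP_lf|\ge\tfrac12e^{-9B}\|f\|.$$
Thus the matrix $Q=J'_x\circ(J_x|_{P_lE})^{-1}$ has $j$ singular values that are at least $e^{(l-11)B}$. It has at most $2^{10B}$ minors of size $j$. By the Cauchy--Binet formula, one of them has modulus at least
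$$2^{-5B}e^{(l-11)Bj}\ge e^{(l-15)Bj}.$$
This minor is $\pm c_I(x)/c_{I_0}(x)$ for the space $P_lE$, where $I$ arises from $I_0$ by replacing $j$ elements with integers less than $10B$. In particular $\|I\|\le10jB$. If $0\le m\le m_0\le R$, then $R^m/m!\le(eR/m_0)^{m_0}$. So Lemma \ref{kp} yields
$$e^{(l-15)Bj}\le(4ekl^3/j)^{10jB}.$$
This says that $l-15\le10\log(4el^3)+10\log(k/j)$, and hence $l\le C\log(ek/j)$.

We have shown that $s_j(x)\ge\exp(-CB\log(ek/j))$ for every $j$. Since $\sum_{j=1}^k\log(ek/j)\le2k$, we conclude that $|w(x)|\ge e^{-CkB}$.
\end{proof}

\sect{5. Weierstrass measure on a coordinate disk}

\para{5.1} We return to the setting of Section 2, and put
$$\theta=\min\{1,g/n\},\qquad k=\min\{n,3g\},\qquad q=n-k.$$
The aim of this section is the following estimate.

\begin{prop}\label{main}
There is an absolute constant $\epsilon\in(0,\frac1{16})$ with the following property. Let $r=\epsilon\theta$. In any coordinate disk, every disk $\Delta'$ of radius $r$ with center in $\overline\Delta_{1/2}$ satisfies
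$$W_L(\Delta')\le Cngr,\qquad\int_{\Delta'}|\nabla U|\,dA\le Cngr^2.$$
\end{prop}

Passing to a coordinate disk of half the size, we may assume that $\Delta'$ is centered at the point $x_0$ where $z=0$. It suffices to prove the bounds for some $r$ between two absolute multiples of $\theta$, since decreasing $r$ by a bounded factor only changes $C$.

\para{5.2} We first choose a frame. Define a line bundle $\cN$ on $\hX$ by
$$\tau^*L=K\otimes\cN\otimes\cO\big(Z+(q+g)x_0\big).$$
Its degree is $b=k+c+1-g-\deg Z-2\gamma$. Thus $|b|\le4g$. If $q>0$, then $k=3g$, and so $b\ge1$. Give $\cN$ a metric with curvature form $b\nu$. On $\Delta_{3/4}$ it has a holomorphic frame $\mathbf e_{\cN}$ of norm $e^{-b|z|^2/2}$.

Give $\tau^*L$ the product metric. By \eqref{curv}, its curvature form is $d\,\nu+2(\mu^B-\gamma\nu)$. We identify sections with their coefficients in the frame
$$\mathbf e=dz\otimes\mathbf e_{\cN}\otimes1_Z\otimes(1_{x_0}/z)^{q+g}.$$
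By {\bf 2.3},
\begin{equation}\label{frame}
\log\|\mathbf e\|=qH(0,z)+\psi(z),\qquad|\nabla\psi|\le Cg\ \text{ on }\Delta_{1/2}.
\end{equation}
Let $w$ be the Wronskian of the coefficient functions of a basis of $V$.

\begin{lemm}\label{compare}
On $\Delta_{\theta/2}$ we have $|\nabla(U-\log|w|)|\le Cng$.
\end{lemm}

\begin{proof}
Put $U_0=\log\|\Wr(V)\|$. The Poincar\'e--Lelong formula gives
$$dd^c(U-U_0)=nc(\nu-\widehat\mu)+2n(\mu^B-\gamma\nu).$$
On the coordinate disk $\widehat\mu=\mu^B/g$. So \eqref{density} and Lemma \ref{flux}(b) give $|\nabla(U-U_0)|\le Cng$ on $\Delta_{1/2}$. Next,
$$U_0=\log|w|+n\psi+\Big[nqH(0,z)-\binom n2H(z,z)\Big].$$
Since $H$ is symmetric, the gradient of the bracket at $0$ is $n(q-n+1)\nabla_yH(0,0)$. Its norm is at most $Cnk$. By \eqref{green}, the second derivatives of the bracket are at most $Cn^2$. The lemma follows from \eqref{frame}, $k\le3g$ and $n^2\theta\le ng$.
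\end{proof}

\para{5.3} Let $E$ be the space of holomorphic functions $f$ on $\Delta_{3/4}$ such that $z^qf\in V$.

\begin{lemm}\label{basis}
There is an absolute constant $A\ge2$ such that:

\noindent(a) $M_{8s}(f)\le A^gM_s(f)$ for all $f\in E$ and $0<s\le\frac1{32}$;

\noindent(b) for $0\le i<q$, the space $V$ contains an element $v_i=z^i+z^{q+g}h_i$, with $h_i$ holomorphic and $M_{1/4}(h_i)\le A^{q+g-i}$.

\noindent In particular $\dim E=k$, and $V$ is the direct sum of $z^qE$ and the span of the $v_i$.
\end{lemm}

\begin{proof}
(a) Let $\sigma\ne0$ be the section with coefficient $z^qf$, and put $u=\log\|\sigma\|-qG(x_0,\cdot)$. Then
$$dd^cu=(\operatorname{div}\sigma-qx_0)-(d-q)\nu-2(\mu^B-\gamma\nu).$$
The divisor in parentheses is effective, of degree $d-q=k+c-1\le4g$. So the total variation is at most $12g$. On the disk, $u=\log|f|+\psi$. By Lemma \ref{flux}(a) and \eqref{frame}, there is a constant $a$ with $\int_{\Delta_{1/2}}|\log|f|-a|\,dA\le Cg$. Subharmonicity gives $\log M_{1/4}(f)\le a+Cg$, and averaging gives $\log M_{1/32}(f)\ge a-Cg$. This is (a) for $s=\frac1{32}$. By the three circles theorem, $M_{8s}(f)/M_s(f)$ is non-decreasing in $s$.

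(b) Here $b\ge1$. Put $j=q+g-i>g$. Fix a cutoff function $\chi$, equal to $1$ on $\Delta_{1/3}$ and supported in $\Delta_{1/2}$. We use the $L^2$ estimate of H\"ormander in the form given in \cite{De}: if $\cN$ has positive curvature form $\Theta$, then every smooth $\cN$-valued $(1,1)$-form $\alpha$ equals $\overline\partial u$ for an $\cN$-valued $(1,0)$-form $u$ with
$$\int_{\hX}\|u\|^2\le C\int_{\hX}\|\alpha/\Theta\|^2\,\Theta.$$
The left side is conformally invariant. Take $\Theta=b\nu$ and $\alpha=\overline\partial\chi\wedge z^{-j}dz\otimes\mathbf e_{\cN}$. The right side is then at most $C9^j$. On $\Delta_{1/3}$ we can write $u=-h_i\,dz\otimes\mathbf e_{\cN}$ with $h_i$ holomorphic, and $\int_{\Delta_{1/3}}|h_i|^2dA\le Ce^b9^j$. Since $b\le4j$, we get $M_{1/4}(h_i)\le A^j$.

The section $\chi z^{-j}dz\otimes\mathbf e_{\cN}-u$ of $K\otimes\cN$ is holomorphic except for a pole of order $j\le q+g$ at $x_0$. Its product with $1_Z\otimes1_{x_0}^{q+g}$ is a holomorphic section of $\tau^*L$ vanishing on $Z$. It therefore lies in $V$, and its coefficient is $z^i+z^{q+g}h_i$.
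\end{proof}

\para{5.4} We now eliminate the sections $v_i$.

\begin{lemm}\label{doubling}
There is an $r$ with $\theta/C\le r\le\theta/8$ such that $M_{4r}(w)\le e^{Ckg}M_r(w)$.
\end{lemm}

\begin{proof}
If $q=0$, then $V=E$ and $\theta\ge\frac13$. Take $r=\frac1{32}$, and apply Lemma \ref{basis}(a) and Proposition \ref{wronski} with $B\le Cg$.

Suppose that $q>0$, so that $k=3g$ and $\theta=g/n<\frac13$. Put $z=\eta\zeta$, where $\eta$ is an absolute constant to be chosen, with $e^6A\eta\le\frac12$. Until the last step all functions are functions of $\zeta$, and $\|\cdot\|$ is the norm of the Hardy space $H^2$ of the unit disk.

Let $\mathcal P\subset H^2$ be the space of polynomials of degree less than $q$. After multiplication by a constant, $v_i$ becomes $(1+T)\zeta^i$, where $T:\mathcal P\to H^2$ is linear and $\|T\zeta^i\|\le(A\eta)^{q+g-i}$. Summing over $i$, we see that the trace norm of $T$ is at most $(A\eta)^g$.

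For $|x|\le\theta$ and $F\in H^2$, let $\Pi_xF\in\mathcal P$ be the Taylor polynomial of $F$ at $x$, and put $\lambda_xF=F^{[q]}(x)$. If $P_+$ is the orthogonal projection of $L^2$ of the circle onto $H^2$, then
$$\Pi_xF=F-(\zeta-x)^qP_+\big((\zeta-x)^{-q}F\big).$$
Since $(q+1)\theta\le g$, this formula and Cauchy's formula give
$$\|\Pi_x\|\le1+\Big(\frac{1+\theta}{1-\theta}\Big)^q\le e^{4g},\qquad\|\lambda_x\|\le(1-\theta)^{-q-1}\le e^{2g}.$$
Hence $\Pi_xT$ has trace norm at most $\frac12$. The change of basis from $\zeta^i$ to $(\zeta-x)^i$ has determinant one. So the function $w_0=\Wr(v_0,\dots,v_{q-1})/\prod_{i<q}i!$ satisfies
\begin{equation}\label{wzero}
w_0(x)=\det(1+\Pi_xT),\qquad\tfrac12\le|w_0(x)|\le2\quad(|x|\le\theta).
\end{equation}

Define
$$\cD F=\frac{\Wr(v_0,\dots,v_{q-1},F)}{q!\,\Wr(v_0,\dots,v_{q-1})}.$$
Then $q!\,\cD$ is the monic differential operator of order $q$ which annihilates the $v_i$. If $F_1,\dots,F_k$ is a basis of $\zeta^qE$, row operations give
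\begin{equation}\label{factor}
w=\text{const}\cdot w_0\cdot\Wr(\cD F_1,\dots,\cD F_k).
\end{equation}
Moreover $\cD F(x)=\lambda_x(F-v)$, where $v=(1+T)(1+\Pi_xT)^{-1}\Pi_xF$ is the combination of the $v_i$ with $\Pi_xv=\Pi_xF$. As $\lambda_x$ vanishes on $\mathcal P$, we obtain
\begin{equation}\label{error}
|\cD F(x)-F^{[q]}(x)|\le2(e^6A\eta)^g\|F\|\qquad(|x|\le\theta).
\end{equation}

Let $F=\zeta^qf$ with $f=\sum f_a\zeta^a\in E$ and $M_1(f)=1$. Then $\|F\|\le1$, and $|f_a|\le A^g8^{-a}$ by Lemma \ref{basis}(a). Choose an absolute integer $A_1\ge3$ such that $\sum_{a\ge m}|f_a|\le\frac12$ for $m=A_1g$. Then $|f_a|\ge1/(2m)$ for some $a<m$. Since $m\ge k$, we have
$$\binom{q+a}a\ge\Big(1+\frac qm\Big)^a\ge\Big(\frac nm\Big)^a.$$
The coefficient of $x^a$ in $F^{[q]}(x)$ is $\binom{q+a}af_a$. By Cauchy's inequality,
$$M_{\theta/8}(F^{[q]})\ge\frac1{2m}\Big(\frac{n\theta}{8m}\Big)^a=\frac{(8A_1)^{-a}}{2m}\ge A_2^{-g},$$
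where $A_2\ge1$ is absolute and does not depend on $\eta$. Now fix $\eta=(4e^6AA_2)^{-1}$. By \eqref{error},
$$M_{\theta/8}(\cD F)\ge\tfrac12A_2^{-g},\qquad M_\theta(\cD F)\le e^{2g}+1.$$
Thus $\cD(\zeta^qE)$ has dimension $k$. In the variable $8x/\theta$ it satisfies the hypothesis of Proposition \ref{wronski} with $B\le Cg$. Together with \eqref{wzero} and \eqref{factor}, this gives $M_{\theta/2}(w)\le e^{Ckg}M_{\theta/8}(w)$ in the variable $\zeta$. Returning to $z$, we get the lemma with $r=\eta\theta/8$.
\end{proof}

\para{5.5} {\bf Proof of Proposition \ref{main}.} Take $r$ from Lemma \ref{doubling}. Since $k\le3n\theta\le Cnr$, Lemma \ref{jensen} gives
$$W_L(\Delta_r)\le Cngr,\qquad\int_{\Delta_r}|\nabla\log|w||\,dA\le Cngr^2.$$
By Lemma \ref{compare}, the second bound also holds for $U$. \qed

\sect{6. Weierstrass measure on singular and stable curves}

\para{6.1} {\bf Proof of Theorem \ref{local}(a) and (b).} Let $r=\epsilon\theta$. Covering $\Delta_{1/2}$ by $Cr^{-2}$ disks as in Proposition \ref{main}, we find that in every coordinate disk
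\begin{equation}\label{gradient}
\int_{\Delta_{1/2}}|\nabla U|\,dA\le Cng.
\end{equation}
With \eqref{parts}, this proves (a).

For (b), take $f=\min\{1,\dist(z,\bC\setminus\Omega)/r\}$. Both $1_\Omega-f$ and $\nabla f$ vanish outside the set of points of $\Omega$ within $r$ of its boundary. This set is covered by $C(\ell/r+1)$ disks $\Delta'$ as in Proposition \ref{main}. By that proposition and \eqref{density}, each of the numbers
$$\mu^W_L(\Delta'),\qquad\mu_X(\Delta'),\qquad\frac1{gn^2r}\int_{\Delta'}|\nabla U|\,dA$$
is at most $Cr/n$. So \eqref{parts} gives $|\mu^W_L(\Omega)-\mu_X(\Omega)|\le C(\ell+r)/n$. \qed

\para{6.2} {\bf Proof of Theorem \ref{global} and Corollary \ref{classical}.} Regard $\phi$ as a map on $\hX$, and let $|d\phi|$ be the density of the pulled back length element. By \eqref{parts}, it suffices to show that
\begin{equation}\label{goal}
\int_{\hX}|d\phi|\,|\nabla U|\,dA\le Cng\sqrt{D(D+g)}.
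\end{equation}

We first reduce to $N=1$. Let $\Lambda:\bC^{N+1}\to\bC^2$ have independent standard complex Gaussian entries. Almost surely $\Lambda\circ\phi$ is a map to $\bP^1$ of degree $D$. By unitary invariance, the expectation of $|d(\Lambda\circ\phi)|$ is $|d\phi|$ times the expectation of $|u\wedge v|/|u|^2$, where $u,v$ are independent standard Gaussian vectors in $\bC^2$. This factor is finite, positive and independent of $N$. So \eqref{goal} follows from the case $N=1$ by averaging.

For $N=1$, give $\hX$ the metric pulled back from the unit sphere. Its area is $4\pi D$, and we have to bound $\int|\nabla U|\,dA$ in this metric. Let $\Sigma$ be the union of the ramification points and the support of $Z$. If $m_y$ is the local degree of $\phi$ at $y$, the Riemann--Hurwitz formula gives
$$\sum_{y\in\Sigma}m_y\le2(2D+2\gamma-2)+\deg Z\le4(D+g).$$
Put $\varrho(x)=\min\{1,\dist(x,\Sigma)\}$. For $t\le1$, each point with $\varrho<t$ is joined to a nearest point $y\in\Sigma$ by the lift of a great circle arc. The cone angle at $y$ is $2\pi m_y$. So $\{\varrho<t\}$ has area at most $4\pi(D+g)t^2$. Splitting the integral at $\varrho=\sqrt{D/(D+g)}$, we get
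$$\int_{\hX}\frac{dA}\varrho\le C\sqrt{D(D+g)}.$$

For $x\notin\Sigma$, the ball $B(x,\varrho(x))$ is mapped isometrically onto a spherical cap. Stereographic projection makes it a coordinate disk, and \eqref{gradient} gives
$$\varrho(x)^{-2}\int_{B(x,\varrho(x)/4)}|\nabla U|\,dA\le\frac{Cng}{\varrho(x)}.$$
Integrate this over $x$. If $x\in B(y,\varrho(y)/8)$, then $\frac78\varrho(y)\le\varrho(x)\le\frac98\varrho(y)$, and so $y\in B(x,\varrho(x)/4)$. By Fubini's theorem, the integral of the left side is at least $C^{-1}\int|\nabla U|\,dA$. This proves \eqref{goal}.

The corollary is the case $L=K_X$, $n=g$. For plane curves, $g=(D-1)(D-2)/2$. \qed

\para{6.3} {\bf Proof of Theorem \ref{stable}.} After shrinking $S$, the third power of the relative dualizing sheaf embeds $\cX$ in $\bP^{5g-6}\times S$, with fibers of degree $6g-6$. Put $n_i=h^0(L_i)$, so that $n_i\to\infty$. Theorem \ref{global} gives
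\begin{equation}\label{uniform}
d_W(\mu^W_{L_i},\mu_{X_{s_i}})\le Cg/n_i.
\end{equation}
A continuous function on $\cX$ can be uniformly approximated, on the fibers close to $X_o$, by Lipschitz functions on $\bP^{5g-6}$. So (a) follows from Proposition \ref{bergman}.

For (b), place the indicator function of the annulus between two piecewise linear functions $f_-\le f_+$ of $\log|z_e|$. Choose each to pass between $0$ and $1$ on two annuli with ratio of radii $2$, adjacent to the boundary circles. For large $i$, these annuli are covered by a bounded number of sets $\Delta_{1/2}$, taken in coordinate disks on which $|\nabla f_\pm|\le C$. By \eqref{parts} and \eqref{gradient},
$$\Big|\int f_\pm\,d(\mu^W_{L_i}-\mu_{X_{s_i}})\Big|\le C/n_i.$$
By Proposition \ref{bergman}, $\int f_\pm\,d\mu_{X_{s_i}}=(\beta-\alpha)a^i_e/g+o(1)$. This proves (b).

For (c), note that $a(\ell)$ is the average of the indicator vectors of the complements of the trees $T$, with weights $\prod_{e\notin T}\ell_e$. As $\ell$ runs through the positive vectors, these averages fill the relative interior of $P_\Gamma$; see \cite[Section 4.2]{F}. The map $a$ is homogeneous of degree zero, and the $t_e$ are part of a coordinate system on $S$. So the limits of $a(\ell(s))$ as $s\to o$ are exactly the points of $P_\Gamma$. Finally, $P_\Gamma$ is a point if and only if $\Gamma$ has only one spanning tree, that is, if and only if every edge is a loop or a bridge. \qed

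\para{6.4} Consider a one-parameter smoothing $X_t$ of $X_o$ along which $t_e$ vanishes to order $m_e$. Let $L_t$ be line bundles of a fixed positive degree on the smooth fibers. Then $a(\ell(t))\to a^*:=a((m_e)_e)$. By Theorem \ref{global} and Proposition \ref{bergman}, every weak limit of $\mu^W_{mL_t}$ as $t\to o$ lies within $Cg/h^0(mL_t)$ of $\mu_{a^*}$, in the distance used in \eqref{uniform}. Both iterated limits therefore equal the joint limit $\mu_{a^*}$. Since $a_e=1$ on a loop and $a_e=0$ on a bridge, this contains both cases treated in \cite{NY}.

\para{6.5} {\bf Proof of Theorem \ref{local}(c).} We use the test function $f=(\frac12-|z|)_+$ and line bundles of degree $d=n+g-1$, for which $\deg W_L=gn^2$.

Suppose first that $n\le g$. Let $X$ be hyperelliptic, and let $p$ be a point which is not a ramification point. Take $L=(n-1)g^1_2+(g-n+1)p$. The bundle $K_X-L=(g-n)g^1_2-(g-n+1)p$ has no nonzero section. Hence $h^0(L)=n$, and all sections come from $(n-1)g^1_2$. The point $p$ has weight at least $n(g-n+1)$, and each ramification point has weight $n(n-1)/2$. One of these weights is at least $ng/3$. A coordinate disk centered at that point, of sufficiently small $\mu_X$-measure, gives an error of at least $1/(7n)$.

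Suppose now that $n\ge g$, so that $d\ge2g-1$. For small $t>0$, let $Y_t$ be the nodal curve obtained from $\bP^1$ by identifying $\xi$ with $1/\xi$ for each root of $\xi^g=t$. It carries a line bundle of degree $d$ whose sections are the polynomials $P(y)$ of degree at most $d$ such that $y^g-t$ divides $P(y)-y^dP(1/y)$. As $t\to0$, this $n$-dimensional space tends to the span $V_0$ of
$$y^j+y^{d-j}\quad(0\le j<g),\qquad y^j\quad(g\le j\le d-g).$$
By multilinearity, the Wronskian of $V_0$ divided by $\prod_{i<n}i!$ is a sum of terms $\pm s_\lambda(1^n)y^{|\lambda|}$. Here $s_\lambda$ is the Schur polynomial, and $\lambda$ runs over distinct partitions in the $n\times g$ rectangle, among them the empty one and the rectangle itself. So this polynomial has degree $ng$ and extreme coefficients $\pm1$. By the dual Cauchy identity, its modulus on the unit circle is at most
$$\sum_\lambda s_\lambda(1^n)s_{\lambda'}(1^g)=2^{ng}.$$
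Jensen's formula shows that at most $ng/4$ roots lie in $|y|\le\frac1{16}$, and at most $ng/4$ lie in $|y|\ge16$. Consequently some open disk of radius $\frac1{128}$, centered in the remaining annulus, contains at least $ng/C$ roots. By Hurwitz's theorem it contains at least $ng/C$ Weierstrass points of $Y_t$ for small $t$. The concentric disk of radius $\frac1{32}$ is a coordinate disk of $Y_t$, and $f\ge\frac14$ at these points.

Fix such a $t$ and smooth $Y_t$. The line bundle is given by a divisor of regular points, so it extends to the nearby fibers. Its sections extend as well, because $h^1=0$. The family is a product near our closed disk. On the nearby smooth fibers, Hurwitz's theorem gives $\int f\,d\mu^W_L\ge1/(Cn)$, while $\int f\,d\mu_X\to0$ by Proposition \ref{bergman}. This proves (c). \qed

\medskip
Finally, fix a smooth curve $X$ and a coordinate disk. Let $f$ be the distance to the union of the Weierstrass points and the complement of $\Delta_{1/2}$. Then $\int f\,d\mu^W_L=0$. There are at most $gn^2$ Weierstrass points, and $\mu_X$ has bounded density. So there is a $c_1>0$, depending only on $X$ and the disk, such that $f\ge c_1/n$ on a set of $\mu_X$-measure at least $\frac12\mu_X(\Delta_{1/4})$. Thus the order $1/n$ in Theorem \ref{local}(a) is attained for every line bundle on $X$.

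\end{document}
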